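\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\title{Non-commutative width as an intersection number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\Acon}{A_{\mathrm{con}}}
\newcommand{\Aab}{A_{\mathrm{con}}^{\mathrm{ab}}}
\DeclareMathOperator{\wid}{wid}
\DeclareMathOperator{\cwid}{cwid}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
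\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\length}{length}

\begin{document}

\begin{abstract}
We give an elementary proof of Toda's formulas for the widths of a
flopping curve in terms of genus zero Gopakumar-Vafa invariants.
The key observation is that the non-commutative width is the
intersection number of two parametrized surfaces in $\CC^4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Result}
Consider a flopping contraction
\begin{align*}
f \colon X \to Y
\end{align*}
of a smooth quasi-projective complex 3-fold, whose exceptional locus is
a curve $C \cong \mathbb{P}^1$ lying over a point $p \in Y$.
Donovan-Wemyss~\cite{DW} attached to $f$ a finite dimensional algebra
$\Acon$, the \textit{contraction algebra}, which governs the
non-commutative deformations of $C$. The \textit{non-commutative width}
and the \textit{commutative width} of $C$ are the dimensions of this
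algebra and of its abelianization:
\begin{align*}
\wid(C)=\dim_{\CC}\Acon, \quad \cwid(C)=\dim_{\CC}\Aab.
\end{align*}
The curve $C$ also has \textit{genus zero Gopakumar-Vafa (GV)
invariants} $n_1, \ldots, n_l$ in the sense of Katz~\cite{Katz}, where
$l$ is the length of the fiber $f^{-1}(p)$ at the generic point of $C$.
In this note we give a new proof of the following theorem of Toda.

\begin{thm}[{\cite[Theorem~1.1]{Toda}}]\label{thm:main}
For every $f$ as above,
\begin{align*}
\wid(C)=\sum_{j=1}^{l} j^2 \cdot n_j, \quad \cwid(C)=n_1.
\end{align*}
\end{thm}

The substance is in the first identity, of which several proofs are
known. Toda uses the theorem of Bryan-Katz-Leung~\cite{BKL} that a
general deformation of $f$ breaks $C$ into $(-1,-1)$-curves, $n_j$ of
them of class $j[C]$. He follows the Fourier-Mukai kernel of the
flop-flop functor through this deformation, relying on its description
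by a non-commutative twist in~\cite{DW}.
Hua-Toda~\cite[Section~4]{HT} give a second proof, by wall-crossing for
Donaldson-Thomas invariants.
Kawamata~\cite[Theorem~3.1]{Kaw} shows that $\Acon$ deforms flatly to a
product of matrix algebras. His argument rests on a description of the
universal non-commutative deformation of $\oO_C(-1)$, both on $X$ and on
the total space of the family, and on a vanishing theorem of
Bodzenta-Bondal~\cite{BB} for derived pull-backs.
Recently Karmazyn-Pan~\cite[Corollary~6.8]{KP} and Bi~\cite{Bi}
recovered the identity, along with finer results on $\Acon$, from
universal flops and the structure of deformed preprojective algebras.

We keep Toda's idea of passing to the deformation of~\cite{BKL}, but we
eliminate $\Acon$ before deforming anything. Choose an effective divisor
$S \subset X$ which meets $C$ transversally in at least two points, for
instance a general quadric section in a projective embedding. Fix two
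distinct points $x, x' \in S \cap C$. A diagram chase starting from the
definition of $\Acon$ will show that
\begin{align}\label{eq:key}
\wid(C)=\dim_{\CC}\oO_{S \times_Y S,\, (x, x')}.
\end{align}
Near $p$ the variety $Y$ embeds in $\CC^4$. So the right hand side is
the multiplicity of $(x,x')$ as a solution of
\begin{align*}
f(q)=f(q'), \quad (q, q') \in S \times S,
\end{align*}
a system of four equations in four unknowns. The number of solutions of
such a system is conserved under perturbation. In the deformation, a
curve of class $j[C]$ meets each of the two branches of $S$ in $j$
points, and so it contributes $j^2$ solutions. This proves the identity.

The argument uses no derived categories, tilting theory or
non-commutative deformation theory. Apart from standard facts on flopping
contractions, its only input is the theorem of~\cite{BKL} mentioned
above, which does not involve $\Acon$.

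\subsection{Examples and a Remark}
Formula (\ref{eq:key}) computes widths by elimination of variables.

\begin{exam}
Let $Y=\{uv=a^2-b^{2k}\}$, and let $X \subset Y \times \mathbb{P}^1$ be
the closure of the graph of $(a-b^k)/u=v/(a+b^k)$. Take for $S$ the
union of the fibers over $0, \infty \in \mathbb{P}^1$. They map
isomorphically onto
\begin{align*}
\{v=a-b^k=0\}, \quad \{u=a+b^k=0\}.
\end{align*}
These surfaces meet in $\Spec \CC[b]/(b^k)$. Hence $\wid(C)=k$, which is
Reid's width~\cite{Rei}.
\end{exam}

\begin{exam}
Laufer's flop, which has $l=2$, is obtained by gluing two copies of
$\CC^3$ by
\begin{align*}
z'=z^{-1}, \quad a'=z^3a+b^2+z^2b^{2k+1}, \quad b'=z^{-1}b.
\end{align*}
The contraction is given by the functions
\begin{align*}
y_1&=a', & y_2&=z'^2a'-b'^2, \\
y_3&=z'y_2-a'^kb', & y_4&=b'y_2-z'a'^{k+1},
\end{align*}
which satisfy $y_4^2+y_2^3=y_1y_3^2+y_1^{2k+1}y_2$.
For $S=\{z=0\} \cup \{z'=0\}$, our four equations read
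\begin{align*}
(b^2,\ b^{2k+1},\ a,\ ab)=(a',\ -b'^2,\ -a'^kb',\ -b'^3).
\end{align*}
Eliminating $a$ and $a'$, we find
\begin{align*}
\wid(C)=\dim_{\CC}\CC[[b, b']]/(b'^2+b^{2k+1},\ b'^3)=3(2k+1).
\end{align*}
This agrees with the value obtained from the presentation of $\Acon$
in~\cite[Section~3]{DW}.
\end{exam}

\begin{rmk}
Formula (\ref{eq:key}) is related to two earlier results, neither of
which we use. Hua-Toda~\cite[Section~3]{HT} identify $\wid(C)$ with an
Euler pairing of matrix factorizations. Up to sign this is Hochster's
theta pairing~\cite{Ho}, and for two surfaces in $Y$ meeting only at $p$
the theta pairing is their intersection number in $\CC^4$
(see~\cite{BvS}). The presentation of a vector bundle by a transversal
divisor, as in Lemma~\ref{lem:seq} below, goes back to
Artin-Verdier~\cite{AV}. For flops, see~\cite{VdB} and~\cite{BB}.
\end{rmk}

\section{Preliminary}

\subsection{Flopping contractions}\label{subsec:flop}
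Throughout, $f \colon X \to Y$ is a projective birational morphism from
a smooth quasi-projective complex 3-fold to a normal Gorenstein variety.
It contracts $C \cong \mathbb{P}^1$ to $p$ and is an isomorphism
elsewhere. We put
\begin{align*}
R=\widehat{\oO}_{Y,p}, \quad \hX=X \times_Y \Spec R.
\end{align*}
We write $\oO$ for $\oO_{\hX}$ and $H^i(-)$ for $H^i(\hX, -)$.
The following two facts are standard.
\begin{itemize}
\item The point $p \in Y$ is a compound Du Val singularity
\cite[Section~1]{Rei}. In particular it is a rational hypersurface
singularity. So the analytic germ $(Y,p)$ embeds in $\CC^4$, and
\begin{align}\label{eq:O}
H^0(\oO)=R, \quad H^1(\oO)=0.
\end{align}
\item The degree on $C$ is an isomorphism $\Pic(\hX) \cong \mathbb{Z}$
\cite[Section~3.4]{VdB}. We write $\lL$ for the line bundle of degree
one.
\end{itemize}

\subsection{Contraction algebras}
A minimal set of generators of the $R$-module $H^1(\lL^{-1})$, with $r$
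elements, determines an extension
\begin{align}\label{eq:N}
0 \to \lL^{-1} \to \nN \to \oO^{\oplus r} \to 0.
\end{align}
Its connecting map $R^{\oplus r} \to H^1(\lL^{-1})$ is surjective by
construction, so (\ref{eq:O}) gives
\begin{align}\label{eq:H1N}
H^1(\nN)=0.
\end{align}
Put $N=H^0(\nN)$.

\begin{defi}[{\cite[Section~2]{DW}}]
The algebra $\Acon$ is the quotient of
$\End(\oO \oplus \nN) \cong \End_R(R \oplus N)$ by the ideal of maps
which factor through a finite free $R$-module.
\end{defi}

In other words, $\Acon$ is $\End(\nN)$ modulo sums of compositions
$\nN \to \oO \to \nN$:
\begin{align}\label{eq:Acon}
\Acon=\Cok\left(\mu \colon H^0(\nN^{\vee}) \otimes_R N \to
H^0(\nN^{\vee} \otimes \nN)\right).
\end{align}
For $\wid(C)$ we need nothing else about $\Acon$. For $\cwid(C)$ we use
its universal property~\cite[Section~3]{DW}: the algebra $\Aab$
represents the functor of flat deformations of the sheaf $\oO_C(-1)$ on
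$X$ over commutative Artinian local $\CC$-algebras.

\subsection{Genus zero Gopakumar-Vafa invariants}
Let $\overline{H} \subset X$ be the proper transform of a general
hyperplane section of $Y$ through $p$. For $1 \le j \le l$, the $j$-th
symbolic power of the ideal of $C$ in $\overline{H}$ defines a curve
$C^{(j)}$, and $C^{(1)}=C$. These curves are isolated points of the
Hilbert scheme of $X$ by~\cite[Section~2.1]{BKL}.

\begin{defi}\label{def:nj}
For $1 \le j \le l$, we set $n_j=\dim_{\CC}\oO_{\Hilb(X), C^{(j)}}$.
\end{defi}

By~\cite{Katz}, this is the genus zero GV invariant of class $j[C]$.
The next result is also the starting point of~\cite{Toda}.

\begin{thm}[{\cite[Section~2.1]{BKL}}]\label{thm:BKL}
Replace $Y$ by a small analytic neighborhood of $p$, and $X$ by its
preimage. Then there is a proper holomorphic map $g \colon \xX \to \yY$
of flat families over a disc $0 \in T \subset \CC$, with $g_0=f$ and
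with the following properties.
\begin{enumerate}
\item[(i)] For $t \neq 0$, the map $g_t \colon \xX_t \to \yY_t$
contracts disjoint $(-1,-1)$-curves
\begin{align*}
C_{j,k} \subset \xX_t, \quad 1 \le j \le l, \ 1 \le k \le n_j
\end{align*}
to distinct ordinary double points, and is an isomorphism elsewhere.
\item[(ii)] The curve $C_{j,k}$ specializes to $j[C]$. That is, for any
tubular neighborhood $V$ of $C$ in $\xX$ and all sufficiently small
$t \neq 0$, it lies in $V$ and has class $j[C]$ in $H_2(V,\mathbb{Z})$.
\end{enumerate}
\end{thm}

Here a $(-1,-1)$-curve is a smooth rational curve with normal bundle
$\oO_{\mathbb{P}^1}(-1)^{\oplus 2}$. Since $X$ is smooth, the flat map
$\xX \to T$ is a submersion near $C$.

\subsection{Conservation of number}\label{subsec:cons}
We recall a classical principle. Let $U \subset \CC^n$ be a bounded open
set, and let $(w,t) \mapsto \Phi_t(w) \in \CC^n$ be holomorphic near
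$\overline{U} \times \{0\} \subset \CC^n \times \CC$. Suppose that
$\Phi_0$ has no zero on $\partial U$. Then for small $t$ the complex
space $\Phi_t^{-1}(0) \cap U$ is finite, and its length does not depend
on $t$.

Indeed, over a small disc the total zero locus is proper, and hence
finite because $U$ has no compact analytic subset of positive dimension.
It is cut out by $n$ equations in $n+1$ variables. So it is a
Cohen-Macaulay curve, and therefore flat over the disc.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The commutative width}
This is the usual comparison between deformations of a subscheme and of
its structure sheaf (cf.~\cite{Katz}, \cite[Section~3]{Toda}).
Deformations of $\oO_C(-1)$ over Artinian rings are supported on $C$, so
we may tensor them with $\lL$. Hence $\Aab$ also represents the
deformation functor of the sheaf $\oO_C$.

Let $F$ be a flat deformation of $\oO_C$ over a commutative Artinian
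local algebra $\Gamma$. By flatness, the kernel of $F \to \oO_C$ is an
iterated extension of copies of $\oO_C$, so its $H^1$ vanishes. Thus
$1 \in H^0(\oO_C)$ lifts to a section of $F$, which generates $F$ by
Nakayama's lemma. It follows that $F \cong \oO_Z$ as deformations of
$\oO_C$, where $Z \subset X \times \Spec \Gamma$ is a flat deformation
of $C$. The subscheme $Z$ is unique, since its ideal is the annihilator
of $F$. So $Z \mapsto \oO_Z$ is an isomorphism of deformation functors,
and $\Aab \cong \oO_{\Hilb(X), C}$. This proves $\cwid(C)=n_1$.

\subsection{The non-commutative width as an intersection number}
Let $S$ and $x, x' \in S \cap C$ be as in the introduction. The map
$S \to Y$ is proper with finite fibers, hence finite. Therefore the
Cartier divisor $S \times_Y \Spec R \subset \hX$ is the disjoint union
of the spectra of the complete local rings of $S$ at the points of
$S \cap C$. Let
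\begin{align*}
D=\Spec B, \quad D'=\Spec B'
\end{align*}
be its components at $x$ and $x'$. They are disjoint, and both have
degree one on $C$. Hence $\oO(D) \cong \oO(D') \cong \lL$.

\begin{lem}\label{lem:seq}
Put $m=r+1$. There are exact sequences
\begin{align}
&0 \to \nN \stackrel{\iota}{\to} \oO^{\oplus m} \to \oO_{D'} \to 0,
\label{eq:seq1} \\
&0 \to \oO^{\oplus m} \to \nN^{\vee} \to \oO_D \to 0. \label{eq:seq2}
\end{align}
\end{lem}

\begin{proof}
Push out (\ref{eq:N}) along the inclusion
$\lL^{-1} \cong \oO(-D') \subset \oO$. The resulting sheaf contains
$\nN$ with quotient $\oO_{D'}$. It is also an extension of
$\oO^{\oplus r}$ by $\oO$, which splits by (\ref{eq:O}). This gives
(\ref{eq:seq1}). To get (\ref{eq:seq2}), do the same with $D$ and
dualize. The last term is then
$\mathcal{E}xt^1(\oO_D, \oO) \cong \oO_D(D)$, which is isomorphic to
$\oO_D$ because $B$ is local.
\end{proof}

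\begin{prop}\label{prop:key}
There is an isomorphism of $R$-modules
\begin{align*}
\Acon \cong B \otimes_R B'.
\end{align*}
\end{prop}

\begin{proof}
Applying the two functors $H^0(-) \otimes_R N$ and $H^0(- \otimes \nN)$
to (\ref{eq:seq2}) gives a commutative diagram
\begin{equation*}
\begin{CD}
N^{\oplus m} @>>> H^0(\nN^{\vee}) \otimes_R N @>>> B \otimes_R N @>>> 0 \\
@| @VV{\mu}V @VV{\nu}V \\
N^{\oplus m} @>>> H^0(\nN^{\vee} \otimes \nN) @>>> H^0(\nN|_D) @>>> 0,
\end{CD}
\end{equation*}
where $\nu(b \otimes s)=b \cdot s|_D$. The top row is exact by
(\ref{eq:O}), and the bottom row by (\ref{eq:H1N}). Together with
(\ref{eq:Acon}), this gives
\begin{align*}
\Acon=\Cok(\mu) \cong \Cok(\nu).
\end{align*}
By (\ref{eq:H1N}) again, the global sections of (\ref{eq:seq1}) form an
exact sequence
\begin{align*}
0 \to N \stackrel{\iota}{\to} R^{\oplus m} \to B' \to 0.
\end{align*}
Since $D \cap D'=\emptyset$, the map $\iota$ restricts to an isomorphism
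$\nN|_D \cong \oO_D^{\oplus m}$. Under this isomorphism $\nu$ becomes
\begin{align*}
1 \otimes \iota \colon B \otimes_R N \to B \otimes_R R^{\oplus m},
\end{align*}
whose cokernel is $B \otimes_R B'$.
\end{proof}

The ring $B \otimes_R B'$ is the complete local ring of $S \times_Y S$
at $(x,x')$. This point is isolated, because two distinct points of $S$
with the same image lie in the finite set $S \cap C$. So its local ring
is Artinian, and is the same whether computed algebraically, formally or
analytically. We have proved (\ref{eq:key}).

\subsection{Counting the intersection points}
Take the family $g \colon \xX \to \yY$ of Theorem~\ref{thm:BKL}.

\begin{lem}\label{lem:node}
For $t \neq 0$, the complex subspaces $\xX_t \times_{\yY_t} \xX_t$ and
$\coprod_{j,k} C_{j,k} \times C_{j,k}$ of $\xX_t \times \xX_t$ coincide
away from the diagonal.
\end{lem}

\begin{proof}
This is clear over the locus where $g_t$ is an isomorphism. Over a
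neighborhood of an ordinary double point, $g_t$ is the standard small
resolution
\begin{align*}
\{(\lambda, M) \in \mathbb{P}^1 \times \End(\CC^2) :
\operatorname{Im} M \subset \lambda\} \to \{\det M=0\},
\end{align*}
with exceptional curve $\{M=0\}$. The fiber product is the space of
triples $(\lambda, \lambda', M)$ for which the composition
\begin{align*}
\CC^2 \stackrel{M}{\to} \CC^2 \to \CC^2/\lambda \oplus \CC^2/\lambda'
\end{align*}
vanishes. Away from the diagonal we have $\lambda \neq \lambda'$, so the
second arrow is an isomorphism of vector bundles. There the ideal of the
fiber product is generated by the entries of $M$, as claimed.
\end{proof}

Lift four generators of the maximal ideal of the analytic germ $(Y,p)$
to $\yY$. Together with $t$, they embed a neighborhood of $p \in \yY$ in
$\CC^4 \times T$. After shrinking $\yY$ and $\xX$, we may thus regard
$g_t$ as a map to $\CC^4$.

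Next we extend the two branches of $S$ to the family. Choose coordinates
$(z,u,v,t)$ on $\xX$ centered at $x$, such that $S$ is given by $z=t=0$.
Put
\begin{align*}
\dD=\{z=0, \ |u|^2+|v|^2<\varepsilon^2, \ |t|<\varepsilon\},
\end{align*}
and define $\dD'$ in the same way at $x'$. We fix $\varepsilon$ so small
that the closures of $\dD$ and $\dD'$ are disjoint compact subsets of
the two charts, meeting $C$ only in $x$ and $x'$ respectively.
The coordinates identify each $\dD_t \times \dD'_t$ with a fixed product
of two balls $U \subset \CC^4$. Consider the maps
\begin{align*}
\Phi_t \colon U=\dD_t \times \dD'_t \to \CC^4, \quad
\Phi_t(q,q')=g_t(q)-g_t(q'),
\end{align*}
and their zero spaces
\begin{align*}
Z_t=\Phi_t^{-1}(0)=\dD_t \times_{\yY_t} \dD'_t.
\end{align*}
The only zero of $\Phi_0$ on $\overline{U}$ is $(x,x')$. By
(\ref{eq:key}) and Subsection~\ref{subsec:cons}, for small $t$ we have
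\begin{align}\label{eq:cons}
\wid(C)=\length Z_0=\length Z_t.
\end{align}

Now let $t \neq 0$ be small. Since $\dD_t \times \dD'_t$ does not meet
the diagonal, Lemma~\ref{lem:node} gives an equality of complex spaces
\begin{align}\label{eq:Zt}
Z_t=\coprod_{j=1}^{l}\coprod_{k=1}^{n_j}
(\dD \cap C_{j,k}) \times (\dD' \cap C_{j,k}).
\end{align}
To find the lengths of the factors, choose a tubular neighborhood $V$ of
$C$ in $\xX$ which avoids the compact set
$\overline{\dD} \setminus \dD$. Then $\dD \cap V$ is a closed divisor in
$V$ with $\dD \cdot C=1$. By Theorem~\ref{thm:BKL}~(ii), we have
$\dD \cdot C_{j,k}=j$ for small $t$. As $\dD$ contains no compact curve,
this says that $\dD \cap C_{j,k}$ is finite of length $j$. The same
holds for $\dD'$. So the term of (\ref{eq:Zt}) indexed by $(j,k)$ has
length $j^2$, and (\ref{eq:cons}) becomes
\begin{align*}
\wid(C)=\sum_{j=1}^{l} j^2 \cdot n_j.
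\end{align*}
This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
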